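# A short proof of the uniform vector-valued Wiener–Wintner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthmann and Farhangi used ultraproducts to prove a uniform Wiener–Wintner theorem for operators on Bochner spaces. We prove it in three short steps: the Hahn–Banach theorem, a finite cover of the circle, and summation by parts. The same proof covers their more general weights and their uniform Birkhoff theorem. Variants show that the $L^\infty$ hypothesis can be dropped from the Wiener–Wintner theorem, and give their mild mixing theorem without ultrafilters.

## 1. Introduction

Let $(X,\mu)$ be a $\sigma$-finite measure space, $E$ a complex Banach space, and $\mathbb T$ the unit circle. Write $L^1=L^1(X,\mu;E)$ and $D=L^1\cap L^\infty(X,\mu;E)$. The subspace $D$ contains the integrable simple functions, so it is dense in $L^1$.

For a bounded linear operator $T$ on $L^1$ and a constant $C>0$, consider two conditions:

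$$
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\|T^nu(x)\|\le C\|u\|_1\quad\text{a.e., for each }u\in L^1, \tag{P}
$$

$$
\|T^ng\|_\infty\le C\|g\|_\infty\quad\text{for all }g\in D,\ n\ge1. \tag{B}
$$

Following [1], $T$ is *pointwise absolutely Cesàro bounded* (paCb) if it satisfies (P), and *strongly* so (spaCb) if it satisfies both. The null set in (P) may depend on $u$, and $T$ need not be power bounded on $L^1$. A function $f\in L^1$ is *weakly mixing* if $\frac1N\sum_{n=1}^N|\phi(T^nf)|\to0$ for every $\phi\in(L^1)'$.

The main theorem of Barthmann and Farhangi [1, Theorem 1.5] states that if $T$ is spaCb and $f$ is weakly mixing, then

$$
\lim_{N\to\infty}\ \sup_{\lambda\in\mathbb T}\Big\|\frac1N\sum_{n=1}^N\lambda^nT^nf(x)\Big\|=0\quad\text{for a.e. }x. \tag{WW}
$$

We prove it directly for their larger class of weights. For $c\in\mathbb C^N$ put

$$
A_N^cu(x)=\frac1N\sum_{n=1}^Nc_nT^nu(x).
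$$

Fix positive numbers $\delta_N\to0$, and for $\lambda\in\mathbb T$ let

$$
W_N(\lambda)=\Big\{c\in\mathbb C^N:\ \max_n|c_n|\le1,\quad \frac1N\sum_{n=1}^{N-1}|c_{n+1}-\lambda c_n|<\delta_N\Big\}.
$$

**Theorem 1.** *Let $T$ be spaCb, let $\Lambda\subseteq\mathbb T$ be closed and nonempty, and let $f\in L^1$ satisfy*

$$
\frac1N\sum_{n=1}^N\zeta^n\phi(T^nf)\to0\quad\text{for all }\zeta\in\Lambda,\ \phi\in(L^1)'. \tag{H}
$$

*Then for a.e. $x$,*

$$
\lim_{N\to\infty}\ \sup_{\lambda\in\Lambda}\ \sup_{c\in W_N(\lambda)}\|A_N^cf(x)\|=0 .
$$

A weakly mixing $f$ satisfies (H) with $\Lambda=\mathbb T$, and $(\lambda^n)_{n\le N}\in W_N(\lambda)$. So Theorem 1 contains [1, Theorem 1.5], as well as its stronger form given by [1, Theorems 3.2(ii) and 3.5]. The case $\Lambda=\{1\}$ is exactly the uniform Birkhoff theorem [1, Theorem 1.6].

### Previous work

For scalar functions and ergodic Koopman operators, (WW) is Bourgain's uniform version [2] of the Wiener–Wintner theorem [7]. Its usual proof uses van der Corput's inequality and the multiplicativity of the Koopman operator, so it does not apply here.

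The only earlier proof for spaCb operators that I know is the one in [1]. It maps pointwise orbits into a Cesàro sequence space and then into an ultraproduct, on which it constructs a shift. It transfers mixing properties from $T$ to that shift. Finally, it builds an eigenfunctional from a hypothetical sequence of counterexamples.

The ingredients used below are classical. Approximation by coboundaries comes from the proof of the mean ergodic theorem; see [4, Chapter 2]. Compactness in the frequency variable was used to obtain uniformity by Frantzikinakis [3, Lemma 2.2] for bounded scalar sequences, and by Lenz [5, Theorem 2] and Schreiber [6, Section 2] for norm convergence. The fact that eigenfunctionals with unimodular eigenvalue annihilate weakly mixing vectors is also used in [1], on the ultraproduct.

### What is new

The main contribution is the proof in Section 2. It applies duality and compactness before choosing the point $x$. It therefore needs no auxiliary spaces, ultrafilters or transference, and it applies (P) to only finitely many functions for each $\varepsilon$. It uses no result from the papers cited above.

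Sections 3 and 4 are supplements and are not needed for Theorem 1.

- Section 3 proves (WW) without (B), which strengthens [1, Theorem 1.5]. It also shows that (B) cannot be dropped from [1, Theorem 1.6].
- Section 4 proves the remaining uniform pointwise theorem of [1], for mildly mixing functions, with a larger class of weights.

## 2. Proof of Theorem 1

Fix $\varepsilon>0$.

**Step 1: Hahn–Banach.** Let $\zeta\in\Lambda$, and suppose that $\phi\in(L^1)'$ vanishes on $(I-\zeta T)D$. Since $D$ is dense, $\phi=\zeta\,\phi\circ T$. Hence $\phi(f)=\zeta^n\phi(T^nf)$ for every $n$, and (H) gives $\phi(f)=0$. By the Hahn–Banach theorem, $f$ lies in the closure of $(I-\zeta T)D$. So we can write

$$
f=g_\zeta-\zeta Tg_\zeta+r_\zeta,\qquad g_\zeta\in D,\quad \|r_\zeta\|_1<\varepsilon. \tag{1}
$$

**Step 2: a finite cover.** The set $\{\lambda\in\mathbb T:|\lambda-\zeta|\,\|g_\zeta\|_\infty<\varepsilon\}$ is an open neighbourhood of $\zeta$. Choose a finite set $F\subseteq\Lambda$ whose neighbourhoods cover $\Lambda$. Outside a single null set, for all $\zeta\in F$ and $n\ge1$, the inequality (P) holds for $r_\zeta$ and

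$$
T^nf(x)=T^ng_\zeta(x)-\zeta T^{n+1}g_\zeta(x)+T^nr_\zeta(x),\qquad \|T^ng_\zeta(x)\|\le C\|g_\zeta\|_\infty .
$$

Fix $x$ outside this null set.

**Step 3: summation by parts.** Let $\lambda\in\Lambda$ and $c\in W_N(\lambda)$. Choose $\zeta\in F$ with $|\lambda-\zeta|\,\|g_\zeta\|_\infty<\varepsilon$. At the point $x$,

$$
A_N^cf=\frac{c_1Tg_\zeta-\zeta c_NT^{N+1}g_\zeta}{N}+\frac1N\sum_{n=1}^{N-1}(c_{n+1}-\zeta c_n)T^{n+1}g_\zeta+A_N^cr_\zeta. \tag{2}
$$

Since $|c_{n+1}-\zeta c_n|\le|c_{n+1}-\lambda c_n|+|\lambda-\zeta|$, this gives

$$
\|A_N^cf(x)\|\le C\|g_\zeta\|_\infty\Big(\frac2N+\delta_N\Big)+C\varepsilon+\frac1N\sum_{n=1}^N\|T^nr_\zeta(x)\|.
$$

The right side depends on $\lambda$ and $c$ only through $\zeta$, which lies in the finite set $F$. Therefore, by (P),

$$
\limsup_{N\to\infty}\ \sup_{\lambda\in\Lambda}\ \sup_{c\in W_N(\lambda)}\|A_N^cf(x)\|\le2C\varepsilon .
$$

Taking $\varepsilon=1,\frac12,\frac13,\dots$ completes the proof. $\qquad\blacksquare$

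## 3. The role of the $L^\infty$ bound

In [1], condition (B) is needed for the shift on the ultraproduct to be well defined. For the weights $\lambda^n$, identity (2) needs it only for the boundary term $T^{N+1}g_\zeta/N$. Tapering the weights removes that term.

**Theorem 2.** *Let $T$ be paCb, and let $f\in L^1$ satisfy (H) with $\Lambda=\mathbb T$. Then (WW) holds. In particular, it holds for every weakly mixing $f$.*

*Proof.* Let $V=\operatorname{span}\{T^kf:k\ge0\}$ and fix $\varepsilon>0$. A functional vanishing on $(I-\zeta T)V$ again satisfies $\phi(f)=\zeta^n\phi(T^nf)$ for all $n$. So (1) holds with $g_\zeta\in V$ in place of $g_\zeta\in D$. Choose a finite set $F$ such that the sets $\{\lambda:|\lambda-\zeta|\,\|g_\zeta\|_1<\varepsilon\}$, $\zeta\in F$, cover $\mathbb T$.

For $\theta\in\{0,1\}$, let $Q_N^\theta(\lambda,x)=A_N^cf(x)$ with $c_n=(1-\theta n/N)\lambda^n$. These weights satisfy

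$$
|c_n|\le1,\qquad |c_N|=1-\theta,\qquad |c_{n+1}-\zeta c_n|\le|\lambda-\zeta|+1/N.
$$

Use (2), and apply (P) to both $g_\zeta$ and $r_\zeta$ for $\zeta\in F$. For a.e. $x$ we obtain

$$
\limsup_{N}\ \sup_{\lambda\in\mathbb T}\|Q_N^\theta(\lambda,x)\|\le2C\varepsilon+\max_{\zeta\in F}\ \limsup_N\frac{(1-\theta)\|T^{N+1}g_\zeta(x)\|}{N}. \tag{3}
$$

First take $\theta=1$. Since $\varepsilon$ is arbitrary, $\sup_\lambda\|Q^1_N(\lambda,x)\|\to0$ a.e. Extracting a Fourier coefficient gives

$$
\frac{T^Nf(x)}{4N}=\int_0^1Q_{2N}^1(e^{2\pi it},x)\,e^{-2\pi iNt}\,dt\longrightarrow0\quad\text{a.e.}
$$

Hence $T^{N+1}g(x)/N\to0$ a.e. for each $g\in V$. So the last term of (3) also vanishes a.e. when $\theta=0$, and (WW) follows. $\qquad\blacksquare$

The hypothesis at the single frequency $1$ is not enough when (B) is dropped, even for constant weights.

**Proposition 3.** *There are a paCb operator $T$ on a scalar $L^1$ space and a function $f$ such that $\frac1N\sum_{n=1}^NT^nf$ tends to $0$ in norm, but not almost everywhere.*

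*Proof.* Let $X=\mathbb N\sqcup[0,1]$, with Lebesgue measure on $[0,1]$ and $\mu(\{j\})=\sum_{n=1}^j1/n$ for $j\in\mathbb N=\{1,2,\dots\}$. Let $e_j$ be the indicator of $j\in\mathbb N$. For $n=2^k+i$ with $0\le i<2^k$, let

$$
v_n=2^k\mathbf 1_{[i2^{-k},\,(i+1)2^{-k})}.
$$

Then $\|v_n\|_1=1$ and $\sum_{n\le M}v_n\le2M$. For each $x\in[0,1)$ we have $v_n(x)>n/2$ infinitely often.

Define $Tu=\sum_{j\in\mathbb N}u(j)(e_{j+1}+v_{j+1})$. Then $\|T\|\le3$ and $T^nu=\sum_ju(j)(e_{j+n}+v_{j+n})$ for $n\ge1$. At each point of $\mathbb N$, $T^nu$ is eventually zero. On $[0,1]$,

$$
\frac1N\sum_{n=1}^N|T^nu|\le4\sum_{j\le N}|u(j)|+\sum_{j>N}|u(j)|\sum_{n=1}^j\frac{v_{j+n}}n .
$$

The last term is the tail of a nonnegative series whose integral is at most $\|u\|_1$, so it tends to $0$ a.e. Thus (P) holds with $C=4$.

For $f=e_1-Te_1$, the $N$th average is $(Te_1-T^{N+1}e_1)/N$, whose norm is $O(N^{-1}\log N)$. Its value at $x\in[0,1)$ is $(v_2(x)-v_{N+2}(x))/N$, which has lower limit at most $-1/2$. $\qquad\blacksquare$

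## 4. Mild mixing

For a sequence $(k_w)$ of positive integers and a nonempty finite set $\alpha$ of indices, write $k_\alpha=\sum_{w\in\alpha}k_w$. A function $f\in L^1$ is *mildly mixing* if

$$
\inf_\alpha|\phi(T^{k_\alpha}f)|=0
$$

for every such sequence and every $\phi\in(L^1)'$. This is the condition $\mathcal{IP}^*\text{-}\lim_n\phi(T^nf)=0$ of [1], written out.

Extend each $c\in\mathbb C^N$ with $\max_n|c_n|\le1$ by zero to $\mathbb Z$, and put

$$
d_c(k,\lambda)=\frac1N\sum_{n\in\mathbb Z}|c_{n+k}-\lambda c_n|\qquad(k\in\mathbb N,\ \lambda\in\mathbb T).
$$

The triangle inequality gives

$$
d_c(k+l,\lambda\nu)\le d_c(k,\lambda)+d_c(l,\nu),\qquad d_c(k,\nu)\le d_c(k,\lambda)+|\lambda-\nu|. \tag{4}
$$

Fix nonempty finite sets $K_1,K_2,\ldots\subset\mathbb N$, positive numbers $\eta_w\to0$, and integers $m_N\to\infty$. Let $R_N$ be the set of $c$ as above such that, for every $w\le m_N$, some $(k,\lambda)\in K_w\times\mathbb T$ satisfies $d_c(k,\lambda)\le\eta_w$.

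**Theorem 4.** *If $T$ is spaCb and $f$ is mildly mixing, then $\sup_{c\in R_N}\|A_N^cf(x)\|\to0$ for a.e. $x$.*

This contains the pointwise result given by [1, Theorems 3.2(iii) and 3.7]. There $m_N=N$, the sequence $(\eta_w)$ is summable, $\lambda$ does not depend on $w$, and $d_c(k,\lambda)$ is replaced by its upper bound

$$
\frac{2k}N+\frac1N\sum_{n=1}^{N-k}|c_{n+k}-\lambda c_n|.
$$

The freedom to let $m_N$ grow slowly matters. Read literally, the conditions in [1] force $\eta_w>2/N$ for all $w\le N$, which summability rules out for large $N$.

*Proof.* As in [1], we pass to finite sums of approximate periods. Fix $\varepsilon>0$. Choose $h\in D$ with $\|f-h\|_1<\varepsilon$, and then an infinite set $J\subseteq\mathbb N$ with

$$
2C\|h\|_\infty\sum_{w\in J}\eta_w<\varepsilon.
$$

Let $Z_w$ be a finite $\eta_w$-net in $\mathbb T$. The product $\Omega=\prod_{w\in J}(K_w\times Z_w)$ of finite sets is compact.

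For $\omega=(k_w,\lambda_w)_{w\in J}\in\Omega$, consider the vectors $\lambda_\alpha T^{k_\alpha}f$, where $\alpha\subset J$ is finite and nonempty and $\lambda_\alpha=\prod_{w\in\alpha}\lambda_w$. By mild mixing, no functional has real part at least $1$ on all of them. By Hahn–Banach separation, some finite convex combination $r_\omega$ of these vectors has $\|r_\omega\|_1<\varepsilon$.

This combination involves only a finite set $J_\omega$ of indices. The points of $\Omega$ that agree with $\omega$ on $J_\omega$ form an open neighbourhood of $\omega$. Choose a finite set $F\subseteq\Omega$ whose neighbourhoods cover $\Omega$. Let $L$ be the largest exponent $k_\alpha$ occurring in any $r_\omega$ with $\omega\in F$.

Take $N$ so large that $J_\omega\subseteq[1,m_N]$ for all $\omega\in F$, and let $c\in R_N$. By (4), some $\omega'\in\Omega$ satisfies $d_c(\omega'_w)\le2\eta_w$ for all $w\in J$ with $w\le m_N$. Choose $\omega\in F$ whose neighbourhood contains $\omega'$. By (4) again, every term $\lambda T^kf$ of $r_\omega$ satisfies $C\|h\|_\infty d_c(k,\lambda)<\varepsilon$.

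Now split $f=h+(f-h)$ and use (B) for $h$. Outside a null set independent of $N$ and $c$, each such term satisfies

$$
\|A_N^c(f-\lambda T^kf)(x)\|=\Big\|\frac1N\sum_{n=1}^{N+k}(c_n-\lambda c_{n-k})T^nf(x)\Big\|\le\varepsilon+\frac2N\sum_{n=1}^{N+L}\|T^n(f-h)(x)\|.
$$

By convexity, the same bound holds for $\|A_N^c(f-r_\omega)(x)\|$. Hence

$$
\sup_{c\in R_N}\|A_N^cf(x)\|\le\varepsilon+\frac2N\sum_{n=1}^{N+L}\|T^n(f-h)(x)\|+\max_{\omega\in F}\frac1N\sum_{n=1}^N\|T^nr_\omega(x)\|.
$$

By (P), the upper limit of the right side is at most $(1+3C)\varepsilon$ a.e. Let $\varepsilon\to0$ along a sequence. $\qquad\blacksquare$
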